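\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Ind}{\mathrm{Ind}_{\fL}}
\newcommand{\Nul}{\mathrm{Null}_{\fL}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Morse Index Stability for Conformally Invariant Lagrangians
through a Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We give a short proof of the theorem of Da Lio, Gianocca and
Rivi\`ere according to which, for conformally invariant Lagrangians on a closed
surface, Morse index plus nullity is upper semi-continuous under bubble tree
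convergence. The hypotheses are the original ones : a $C^2$ target, a $C^1$
prescribed mean curvature and any number of bubbles. Adding two harmonic components
to a critical point turns it locally into an immersion with bounded mean curvature.
The Michael--Simon inequality for this immersion prevents non-positive variations
from concentrating on sets of small energy, so that no decay estimate in the necks
is needed. One more integration by parts gives the theorem of the same authors for
degenerating domains.}

\section{Introduction}
\subsection{Framework and Statement of the Results}

Let $(\Sigma,h)$ be a closed oriented surface, $\cN\subset\R^m$ a closed $C^2$
submanifold with second fundamental form $\mathbb I$, and $\alpha$ a 2-form on
$\cN$. Define the $T\cN$-valued 2-form $H$ by
$d\alpha(X,Y,Z)=\langle X,H(Y,Z)\rangle$. We assume that $H$ is $C^1$ and we let it
act on vectors of $\R^m$ through their tangential parts. In positive conformal
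coordinates, with $\Delta=\p_1^2+\p_2^2$, the critical points
$u\in W^{1,2}(\Sigma,\cN)$ of
\[
\fL(u):=\frac12\int_\Sigma|du|_h^2\,dvol_h+\int_\Sigma u^\ast\alpha
\]
are the solutions of the {\it prescribed mean curvature equation}
\begin{equation}\label{pmc}
\Delta u=\mathbb I_u(\nabla u,\nabla u)+H_u(\p_1u,\p_2u)\ .
\end{equation}
The second variation at $u$ is the quadratic form $Q_u(w)=\int_\Sigma q_u(w)$ on
\[
V_u:=\{w\in W^{1,2}(\Sigma,\R^m)\ ;\ w(x)\in T_{u(x)}\cN\ \mbox{ a.e.}\}
\]
whose density is
\begin{equation}\label{hess}
\begin{split}
q_u(w):={}&|\nabla w|^2
-\langle\mathbb I_u(\nabla u,\nabla u),\mathbb I_u(w,w)\rangle\\
&+\big\langle w,\,H_u(\p_1w,\p_2u)+H_u(\p_1u,\p_2w)
+(\nabla_wH)_u(\p_1u,\p_2u)\big\rangle\ .
\end{split}
\end{equation}
The {\it Morse index} $\Ind(u)$ is the largest dimension of a subspace on which
$Q_u$ is negative definite, and the {\it nullity} $\Nul(u)$ is the dimension of the
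kernel of the associated bilinear form.

A {\it bubble} is a non-constant solution of (\ref{pmc}) on $S^2=\C\cup\{\infty\}$.
Let $u_\infty$ be a solution on $\Sigma$ and let $v^1,\ldots,v^J$ be bubbles. For
$1\le j\le J$, given points $x_k^j\to p^j$ of $\Sigma$ and scales $\delta_k^j\to0$,
we put, in a fixed conformal chart around the point $p^j$,
\[
\Sigma^j:=S^2\ ,\qquad\psi_k^j(y):=x_k^j+\delta_k^j\,y\ ,\qquad
v_k^j:=v^j\circ(\psi_k^j)^{-1}\ ,
\]
and we extend $dv_k^j$ by zero outside the chart. We also put $\Sigma^0:=\Sigma$,
$v^0:=u_\infty$ and $\psi_k^0:=\mathrm{id}$. A sequence of solutions $u_k$
{\it bubble tree converges} to $(u_\infty,v^1,\ldots,v^J)$ if the points and the
scales can be chosen in such a way that
\begin{itemize}
\item[i)] for $0\le j\le J$ one has $u_k\circ\psi_k^j\to v^j$ in
$C^1_{loc}(\Sigma^j\setminus S^j)$, where $S^j$ is a finite set, containing $\infty$
when $j\ge1$ ;
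\item[ii)] if $i\ne j$ and $p^i=p^j$, then
$\displaystyle\frac{\delta_k^i}{\delta_k^j}+\frac{\delta_k^j}{\delta_k^i}
+\frac{|x_k^i-x_k^j|}{\delta_k^i+\delta_k^j}\to+\infty$ ;
\item[iii)] $\big\|du_k-du_\infty-\sum_{j=1}^Jdv_k^j\big\|_{L^2(\Sigma)}\to0$ .
\end{itemize}
This is the usual notion\footnote{Condition ii) says that no bubble is listed twice,
and it follows from the other two. If, along a subsequence, exactly $l$ bubbles live
at the position and scale of $v^j$, then by i) they are all reparametrizations of
$v^j$, and the weak limit of iii) at that scale reads $dv^j=l\,dv^j$. Note also that
admitting constant bubbles would only increase the right-hand side of (\ref{main}).},
and every sequence of solutions with bounded energy has a subsequence converging in
this sense \cite{LaRi}. Our purpose is to give a simple proof of the main theorem of
F.~Da Lio, M.~Gianocca and T.~Rivi\`ere in \cite{DGR}.

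\begin{Th}\label{th1}
Let $\cN$ be of class $C^2$ and $H$ of class $C^1$. If a sequence
$u_k:\Sigma\to\cN$ of solutions of (\ref{pmc}) bubble tree converges to
$(u_\infty,v^1,\ldots,v^J)$, then for all large $k$
\begin{equation}\label{main}
\Ind(u_k)+\Nul(u_k)\le\Ind(u_\infty)+\Nul(u_\infty)
+\sum_{j=1}^J\big[\Ind(v^j)+\Nul(v^j)\big]\ .
\end{equation}
\hfill$\Box$
\end{Th}

For harmonic maps, (\ref{main}) is due to H.~Yin \cite{Yin1,Yin2}. His second paper
extends the three circle estimate to multiply connected necks, in order to remove the
constant ``ghost'' bubbles from the right-hand side. The proof of the general
statement in \cite{DGR} combines conservation laws, the quantization of the
$L^{2,1}$ norm, weighted Wente inequalities and a weighted eigenvalue problem.
Independently, J.~Hirsch and T.~Lamm \cite{HiLa} found a shorter proof for harmonic
maps and sketched its extension to $\fL$ for more regular data. They derive the
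exponential decay of $\nabla u_k$ along the necks from a differential inequality, and
then study the eigenfunctions of the Jacobi operator on the base, on the bubbles and
on the necks.

These three arguments all go through a pointwise decay estimate for $\nabla u_k$ in
the necks and through elliptic estimates for eigenfunctions. The proof below uses
neither, nor does it use the $C^0$ no-neck property. All it needs to know about the
region between the bubbles is that its energy is small, which is hypothesis iii). The
shape of this region is irrelevant, so that an arbitrary tree, with or without ghost
bubbles, is treated exactly as a single bubble.

\medskip

The second theorem of \cite{DGR} concerns hyperbolic metrics $h_k$ on $\Sigma$ which
{\bf degenerate} along $P$ disjoint simple closed geodesics whose lengths tend to
zero. We recall the standard description of this situation \cite{Hum,Zhu}. The limit
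is a closed, possibly disconnected, Riemann surface $\Sigma^0$ with a set $Z$ of $2P$
punctures. There are positive diffeomorphisms $\psi_k^0$ from $\Sigma^0\setminus Z$
onto the complement of the geodesics such that $(\psi_k^0)^\ast h_k$ converges in
$C^\infty_{loc}$ to the complete hyperbolic metric of $\Sigma^0\setminus Z$. The
geodesics have disjoint {\bf collars}, conformally identified with annuli
$B_1\setminus B_{\ep_k^i}$ where $\ep_k^i\to0$. We write
\[
\cC^i_{\sigma,k}:=B_\sigma\setminus B_{\ep_k^i/\sigma}\ .
\]
For each $\sigma>0$ there is a compact set $K\subset\Sigma^0\setminus Z$ such that
\begin{equation}\label{cover}
\Sigma=\psi_k^0(K)\cup\cC^1_{\sigma,k}\cup\ldots\cup\cC^P_{\sigma,k}
\quad\mbox{ for all large }k\ .
\end{equation}
Bubble tree convergence {\it away from the collars} means that i), ii) and iii) hold
with these $\Sigma^0$ and $\psi^0_k$, with $Z\subset S^0$ and
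$p^j\in\Sigma^0\setminus Z$. Here the charts around $p^j$ are conformal for
$(\psi^0_k)^\ast h_k$ and converge smoothly, and iii) is required of
$u_k\circ\psi_k^0$ on compact subsets of $\Sigma^0\setminus Z$. One says that
{\it no bubble forms in the collars} if, for each $i$,
\begin{equation}\label{nobubble}
\lim_{\sigma\to0}\ \limsup_{k\to\infty}\
\sup_{B_{2\rho}\setminus B_\rho\subset\cC^i_{\sigma,k}}\
\int_{B_{2\rho}\setminus B_\rho}|\nabla u_k|^2\,dx=0\ ,
\end{equation}
and the {\it limiting average length} of the image of the $i$-th collar is
\[
\Lambda^i:=\lim_{\sigma\to0}\ \limsup_{k\to\infty}\
\frac1{2\pi}\int_{\ep_k^i/\sigma}^{\sigma}\int_0^{2\pi}|\p_ru_k|\,d\theta\,dr\ .
\]

\begin{Th}\label{th2}
Let $\cN$ be of class $C^2$ and $H$ of class $C^1$. There is $\Lambda^\ast>0$,
depending only on $\cN\subset\R^m$ and $H$, with the following property. Let
$u_k:(\Sigma,h_k)\to\cN$ be solutions of (\ref{pmc}) with bounded energy on
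degenerating surfaces, which bubble tree converge to $(u_\infty,v^1,\ldots,v^J)$ away
from the collars. If no bubble forms in the collars and $\Lambda^i<\Lambda^\ast$ for
every $i$, then (\ref{main}) holds for all large $k$.\hfill$\Box$
\end{Th}

For harmonic maps, collars of arbitrary finite length have since been studied by
Da Lio, Rivi\`ere and D.~Schlagenhauf \cite{DRS}. The limiting geodesics then add
terms to (\ref{main}). We do not consider that extension here.

\subsection{Outline of the proof of theorem~\ref{th1}.}

Consider the measures
\begin{equation}\label{muk}
d\mu_k:=(1+|du_k|_h^2)\,dvol_h\ .
\end{equation}
A variation $w_k$ with $Q_{u_k}(w_k)\le0$ and $\int|w_k|^2d\mu_k=1$ has bounded
Dirichlet energy, hence weak limits on $\Sigma$ and on each bubble. The difficulty is
that its mass could remain in the region between them. We prove that
\begin{equation}\label{L4}
\int|w_k|^4\,d\mu_k\le C
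\end{equation}
with a constant which is insensitive to the concentration of $u_k$. By the
Cauchy--Schwarz inequality, a set of small $\mu_k$-measure then carries little of
the mass of $w_k$, and (\ref{main}) follows by counting dimensions. The reason for
(\ref{L4}) is that $\mu_k$ is locally comparable to the {\bf area measure of an
immersed surface with bounded mean curvature}, on which the Sobolev inequality of
J.~Michael and L.~Simon \cite{MiSi} holds with a uniform constant.

\medskip

\noindent{\bf Origin of the ingredients} : Making a map conformal by adding a
harmonic function built from its Hopf differential is a classical device, see
M.~Gr\"uter \cite{Gru}, R.~Schoen \cite{Sch} and the ``suspension'' in T.~Parker's
work on bubble trees \cite{Par}. The proof of the two-dimensional Michael--Simon
inequality reproduced below is Simon's, as reported by P.~Topping \cite{Top}. That
inequality has been used to bound the index of minimal and constant mean curvature
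surfaces in terms of their area \cite{ChTy,EjMi,SeSh}. The idea of normalizing
variations by the energy density comes from \cite{HiLa}. Two further works are close
in spirit. Yin \cite{Yin2}, once he has proved his pointwise bound in the necks,
exploits the fact that the metric in which it is expressed is induced by a minimal
surface. M.~Workman \cite{Wor} excludes concentration on the necks of minimal and
constant mean curvature hypersurfaces by a Lorentz--Sobolev inequality. What the
present note adds is the observation that the Sobolev inequality of the suspension of
$u_k$ itself can replace the whole neck analysis.

\medskip

{\bf Plan of the paper} : Section~\ref{s2} lists the few properties of (\ref{pmc})
and (\ref{hess}) that we use. The Sobolev inequality is proved in section~\ref{s3},
theorem~\ref{th1} in section~\ref{s4} and theorem~\ref{th2} in section~\ref{s5}. Two
textbook facts are recalled in the appendices.

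\section{Preliminaries and Notations}\label{s2}

We omit the area element in integrals of conformally invariant densities such as
$|dw|^2$, $|du|^2|w|^2$ and $q_u(w)$. We write $o_{\eta,k}(1)$ for any quantity such
that $\lim_{\eta\to0}\limsup_{k\to\infty}|o_{\eta,k}(1)|=0$.

\medskip

\noindent{\bf Regularity.} Every $W^{1,2}$ solution of (\ref{pmc}) belongs to
$W^{2,p}_{loc}$ for all $p<\infty$, and in particular is $C^1$ (\cite{Riv}, see also
\cite{LaRi}). Since points have zero capacity, a solution with finite energy on a
punctured disc is a solution on the disc. This qualitative statement is the only
result on (\ref{pmc}) quoted in the proof of theorem~\ref{th1}.

\medskip

\noindent{\bf Pointwise bounds.} There is a constant $A\ge1$, depending only on
$\cN$ and $H$, such that every solution $u$ and every field $w$ tangent to $\cN$
along $u$ satisfy
\begin{equation}\label{structure}
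|\Delta u|\le A\,|\nabla u|^2\ ,\qquad\Delta u\cdot\p_1u=\Delta u\cdot\p_2u=0\ ,
\end{equation}
\begin{equation}\label{garding}
q_u(w)\ge\frac12\,|\nabla w|^2-A\,|\nabla u|^2\,|w|^2\ .
\end{equation}
The orthogonality holds because $\mathbb I$ is normal to $\cN$ and
$d\alpha(\p_au,\p_1u,\p_2u)=0$ for $a=1,2$. The bound (\ref{garding}) is Young's
inequality applied to (\ref{hess}).

\medskip

\noindent{\bf Lower semi-continuity.} Let $K$ be a smooth compact domain. Assume that
$u_k\to u$ in $C^1(K)$, that $w_k$ is tangent along $u_k$, and that
$w_k\rightharpoonup w$ in $W^{1,2}(K)$. Then $w_k\to w$ in $L^2(K)$, so $w$ is
tangent along $u$, and
\begin{equation}\label{lsc}
\int_Kq_u(w)\le\liminf_{k\to\infty}\int_Kq_{u_k}(w_k)\ .
\end{equation}
Indeed the Dirichlet integral is lower semi-continuous, while the other terms of
(\ref{hess}) have coefficients continuous in $(u,\nabla u)$ and contain at most one
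factor $\nabla w$, so their integrals converge. The same is true if $q_{u_k}$ is
computed with respect to uniformly converging metrics.

\section{Proof of the Sobolev inequality for the energy measure.}\label{s3}

The following estimate is the heart of the paper. The energy is not assumed to be
small.

\begin{Prop}\label{sobolev}
Let $u$ be a solution of (\ref{pmc}) on $B_2\subset\C$ with
$\int_{B_2}|\nabla u|^2dx\le E$, and let $d\mu:=(1+|\nabla u|^2)\,dx$. Then every
$w\in W^{1,2}(B_1,\R^m)$ satisfies
\begin{equation}\label{sob}
\Big(\int_{B_{1/2}}|w|^4\,d\mu\Big)^{1/2}
\le C\,\Big(\int_{B_1}|\nabla w|^2\,dx+\int_{B_1}|w|^2\,d\mu\Big)\ ,
\end{equation}
where $C$ depends only on $A$ and $E$.\hfill$\Box$
\end{Prop}

\subsection{The Michael--Simon inequality in conformal coordinates.}

\begin{Lm}[\cite{MiSi,Top}]\label{MS}
Let $F\in W^{2,p}(B_1,\R^M)$, $p>2$, satisfy $\p_aF\cdot\p_bF=\la^2\delta_{ab}$ for
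a function $\la>0$. Then, for every non-negative $\varphi\in C^1_c(B_1)$,
\[
2\pi\int\varphi^2\la^2\,dx\le\Big(\int g\,dx\Big)^2\ ,\qquad\mbox{where}\quad
g:=\la\,|\nabla\varphi|+\varphi\,|\Delta F|\ .
\]
\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{MS}.} Fix $y\in B_1$ and $\ep>0$, and put
$X:=F-F(y)$ and $\rho:=(|X|^2+\ep^2)^{1/2}$. The vectors $\la^{-1}\p_aF$ are
orthonormal, so for $s>0$
\[
\sum_a\p_aF\cdot\p_a\Big(\frac X{\rho^s}\Big)
=\frac{2\la^2}{\rho^s}-\frac{s}{\rho^{s+2}}\sum_a(X\cdot\p_aF)^2
\ge\la^2\,\frac{2\rho^2-s|X|^2}{\rho^{s+2}}\ .
\]
Multiply by $\varphi$ and integrate by parts. Since
$|\sum_a\p_a(\varphi\,\p_aF)|\le g$, this gives
\begin{equation}\label{firstvar}
\int\varphi\,\la^2\,\frac{2\rho^2-s|X|^2}{\rho^{s+2}}\,dx\le\int g\,\rho^{1-s}\,dx\ .
\end{equation}
For $s=1$ the fraction is at least $1/\rho$, and letting $\ep\to0$ we get
\begin{equation}\label{s=1}
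\int\frac{\varphi(x)\,\la^2(x)}{|F(x)-F(y)|}\,dx\le\int g\,dx\ .
\end{equation}
For $s=2$ the fraction equals $2\ep^2/\rho^4$. Substitute $x=y+\ep\xi$ on the left of
(\ref{firstvar}). As $|X|/\ep\to\la(y)|\xi|$, Fatou's lemma gives
\begin{equation}\label{s=2}
2\pi\,\varphi(y)=\int_{\R^2}\frac{2\,\varphi(y)\,\la^2(y)}{(1+\la^2(y)|\xi|^2)^2}\,d\xi
\le\int\frac{g(x)}{|F(x)-F(y)|}\,dx\ .
\end{equation}
Multiply (\ref{s=2}) by $\varphi(y)\la^2(y)$, integrate in $y$, and use (\ref{s=1})
with $x$ and $y$ exchanged.\hfill$\Box$

\subsection{Proof of proposition~\ref{sobolev}.}

By (\ref{structure}) the Hopf differential $\phi:=\p_zu\cdot\p_zu$ satisfies
$\p_{\bar z}\phi=\frac12\Delta u\cdot\p_zu=0$. Since $|\phi|\le\frac14|\nabla u|^2$,
the mean value property gives $|\phi|\le E/4\pi$ on $B_1$. Let $\Phi$ be a
holomorphic primitive of $\phi$ and define
\[
G:=\bar z-\Phi(z)\ ,\qquad F:=(u,G)\ :\ B_1\longrightarrow\R^m\times\C=\R^{m+2}\ .
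\]
The map $G$ is harmonic, $|\nabla G|^2=2+2|\phi|^2$, and
\[
(\p_z\Re G)^2+(\p_z\Im G)^2=\p_zG\ \p_z\overline G=-\phi\ .
\]
Hence $\p_zF\cdot\p_zF=0$, that is, $\p_aF\cdot\p_bF=\la^2\delta_{ab}$, and we have
\[
\la^2=\frac12|\nabla u|^2+1+|\phi|^2\ ,\qquad|\Delta F|=|\Delta u|\le2A\,\la^2\ .
\]
In particular $\frac12\,d\mu\le\la^2dx\le C\,d\mu$ on $B_1$.

By density it is enough to prove (\ref{sob}) for smooth $w$. Fix a non-negative
$\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Lemma~\ref{MS} with
$\varphi=\chi\,|w|^2$ yields
\[
\Big(\int_{B_{1/2}}|w|^4\la^2\,dx\Big)^{1/2}
\le C\int_{B_1}\big(\la\,|w|\,|\nabla w|+\la\,|w|^2+\la^2|w|^2\big)\,dx\ .
\]
Since $\la\le\la^2$ and $2\la|w||\nabla w|\le|\nabla w|^2+\la^2|w|^2$, this proves
(\ref{sob}).\hfill$\Box$

\section{Proof of theorem~\ref{th1}.}\label{s4}

We shall argue by contradiction, so we may pass to subsequences freely. By iii) the
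energies of the maps $u_k$ are bounded. The measures $\mu_k$ are those of
(\ref{muk}).

\subsection{The region between the bubbles.}

For small $\eta>0$ let $K^j_\eta$ be the complement in $\Sigma^j$ of the open
coordinate discs of radius $\eta$ centered at the points of $S^j$, and let
\[
T_{\eta,k}:=\Sigma\setminus\bigcup_{j=0}^J\psi_k^j(K_\eta^j)\ .
\]

\begin{Lm}\label{thin}
After passing to a subsequence and enlarging the finite sets $S^j$, the sets
$\psi_k^j(K^j_\eta)$, $0\le j\le J$, are pairwise disjoint for each small $\eta$ and
all large $k$. Moreover $\mu_k(T_{\eta,k})=o_{\eta,k}(1)$.\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{thin}.} Add the points $p^j$ to $S^0$. For $j\ge1$
the set $\psi_k^j(K_\eta^j)$ shrinks to $p^j$, so we only have to separate bubbles
$i\ne j$ with $p^i=p^j$. We may assume that $\delta_k^i\le\delta_k^j$ and that
$(x_k^i-x_k^j)/\delta_k^j\to a\in\C\cup\{\infty\}$. If $a\ne\infty$, then
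$\delta_k^i/\delta_k^j\to0$ by ii). In both cases $(\psi_k^j)^{-1}\circ\psi_k^i\to a$
locally uniformly on $\C$, and it suffices to add $a$ to $S^j$. Finally, the area of
$T_{\eta,k}\subset\Sigma\setminus K^0_\eta$ is $O(\eta^2)$, and iii) gives
\[
\limsup_{k\to\infty}\|du_k\|_{L^2(T_{\eta,k})}
\le\sum_{j=0}^J\|dv^j\|_{L^2(\Sigma^j\setminus K_\eta^j)}\ ,
\]
which tends to zero with $\eta$.\hfill$\Box$

\subsection{The limits of non-positive variations.}

\begin{Lm}\label{limit}
Let $w_k\in V_{u_k}$ satisfy $Q_{u_k}(w_k)\le0$ and $\int_\Sigma|w_k|^2d\mu_k=1$.
Along a subsequence, $w_k\circ\psi_k^j$ converges weakly in
$W^{1,2}_{loc}(\Sigma^j\setminus S^j)$ to some $w^j\in V_{v^j}$ for each
$0\le j\le J$, and
\[
(w^0,\ldots,w^J)\ne0\ ,\qquad\sum_{j=0}^JQ_{v^j}(w^j)\le0\ .
\]
\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{limit}.}

{\bf 1. Existence of the limits.} By (\ref{garding}),
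\begin{equation}\label{dirichlet}
\int_\Sigma|dw_k|^2\le2A\ .
\end{equation}
By i), the density of $(\psi_k^j)^\ast\mu_k$ converges locally uniformly on
$\Sigma^j\setminus S^j$ to that of a measure $\mu^j$, namely
$(1+|du_\infty|_h^2)\,dvol_h$ for $j=0$ and $|\nabla v^j|^2dy$ for $j\ge1$. Bubbles
are not constant, so each $\mu^j$ has positive density on some closed disc of
$\Sigma^j\setminus S^j$, and $w_k\circ\psi_k^j$ is bounded in $L^2$ of that disc. By
(\ref{dirichlet}), conformal invariance and Poincar\'e's inequality, it is bounded in
$W^{1,2}(K_\eta^j)$ for each small $\eta$. A diagonal subsequence has a weak limit
$w^j$, which is tangent along $v^j$ and has finite Dirichlet energy. By
lemma~\ref{removable}, $w^j\in V_{v^j}$.

\medskip

{\bf 2. No mass is left between the bubbles.} For small $\eta$, the set $T_{\eta,k}$
is covered by the discs $B_{1/2}$ of fixed conformal charts centered at the points of
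$S^0$. In these charts $\mu_k$ is uniformly comparable to $(1+|\nabla u_k|^2)\,dx$.
Proposition~\ref{sobolev} and (\ref{dirichlet}) therefore bound
$\int_{T_{\eta,k}}|w_k|^4d\mu_k$ independently of $\eta$ and $k$. By the
Cauchy--Schwarz inequality and lemma~\ref{thin},
\[
\int_{T_{\eta,k}}|w_k|^2\,d\mu_k\le C\,\mu_k(T_{\eta,k})^{1/2}=o_{\eta,k}(1)\ .
\]
In view of (\ref{garding}) this implies the following weaker statement, which is the
one we shall use :
\begin{equation}\label{key}
\int_{T_{\eta,k}}q_{u_k}(w_k)\ge\int_{T_{\eta,k}}|w_k|^2\,d\mu_k-o_{\eta,k}(1)\ .
\end{equation}

{\bf 3. Passage to the limit.} By lemma~\ref{thin}, conformal invariance and
(\ref{key}),
\[
0\ge Q_{u_k}(w_k)\ge\sum_{j=0}^J\int_{K_\eta^j}q_{u_k\circ\psi_k^j}(w_k\circ\psi_k^j)
+\int_{T_{\eta,k}}|w_k|^2\,d\mu_k-o_{\eta,k}(1)\ .
\]
As $k\to\infty$ the last integral, which is non-negative, tends to
$1-\sum_j\int_{K^j_\eta}|w^j|^2d\mu^j$ by Rellich's theorem. We apply (\ref{lsc}) to
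the other integrals and then let $\eta\to0$. Since $q_{v^j}(w^j)$ is integrable on
$\Sigma^j$, we obtain
\[
0\ge\sum_{j=0}^JQ_{v^j}(w^j)+\tau\ ,\qquad\mbox{where}\quad
\tau:=1-\sum_{j=0}^J\int_{\Sigma^j}|w^j|^2\,d\mu^j\ge0\ .
\]
Thus $\sum_jQ_{v^j}(w^j)\le0$. If all the $w^j$ vanished we would have
$0\ge1$.\hfill$\Box$

\subsection{End of the proof of theorem~\ref{th1}.}

For a solution $v$ on a closed surface, lemma~\ref{spectrum} provides a subspace
$W_v\subset V_v$ of dimension $\Ind(v)+\Nul(v)$ such that $Q_v\le0$ on $W_v$ and
$Q_v$ is positive definite on the $L^2$-orthogonal complement of $W_v$. Let
$N:=\sum_{j=0}^J\dim W_{v^j}$, and suppose that $\dim W_{u_k}>N$ along a subsequence.

Choose $w_{k,0},\ldots,w_{k,N}\in W_{u_k}$ orthonormal in $L^2(\mu_k)$. By
lemma~\ref{limit}, along a further subsequence, each $w_{k,l}$ has limits
$w_l^j\in V_{v^j}$. The conditions
\[
w^j:=\sum_{l=0}^Nc_l\,w_l^j\ \perp\ W_{v^j}\qquad\mbox{for }0\le j\le J
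\]
are $N$ homogeneous linear equations in $c\in\R^{N+1}$, so they have a solution with
$|c|=1$. The sequence $w_k:=\sum_lc_l\,w_{k,l}\in W_{u_k}$ satisfies the hypotheses
of lemma~\ref{limit}, and its limits are the $w^j$. Hence they are not all zero and
$\sum_jQ_{v^j}(w^j)\le0$. This contradicts the positive definiteness of $Q_{v^j}$ on
the orthogonal complement of $W_{v^j}$, and theorem~\ref{th1} is proved.\hfill$\Box$

\section{Proof of theorem~\ref{th2}.}\label{s5}

We take $\Lambda^\ast:=1/(8A)$. The collars are handled by a Caccioppoli inequality
for maps with small image.

\begin{Lm}\label{small}
Let $u$ be a solution of (\ref{pmc}) near a smooth compact domain $\Omega$ of a
Riemann surface, and assume that $|u-a|\le\Lambda^\ast$ on $\Omega$ for some
$a\in\R^m$. Then every $w\in W^{1,2}(\Omega,\R^m)$ tangent along $u$ satisfies
\[
\int_\Omega q_u(w)\ge\int_\Omega|du|^2|w|^2-\int_{\p\Omega}|du|\,|w|^2\,dl\ .
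\]
\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{small}.} Call $I$ and $B$ the two integrals on the
right, and put $D:=\int_\Omega|dw|^2$ and $r:=\Lambda^\ast$. By (\ref{structure}) the
function $f:=\frac12|u-a|^2$ satisfies $\Delta f\ge\frac12|\nabla u|^2$, and clearly
$|\nabla f|\le r|\nabla u|$. Multiplying by $|w|^2$ and integrating by parts,
\[
\frac I2\le rB+2r\sqrt{ID}\le rB+\frac I4+4r^2D\ .
\]
Since $8Ar=1$ and $A\ge1$, this gives $2AI\le B+D/2$. By (\ref{garding}),
$\int_\Omega q_u(w)\ge D/2-AI\ge AI-B\ge I-B$.\hfill$\Box$

\medskip

\noindent{\bf Proof of theorem~\ref{th2}.} The map $u_\infty$ has finite energy, so
it is a $C^1$ solution on the closed surface $\Sigma^0$. Let $K^\ast$ be the
complement in $\Sigma^0$ of fixed small discs around the punctures, whose closures
contain no other point of $S^0$ and none of the $p^j$. We follow section~\ref{s4} with
\[
d\mu_k:=\big(\mathbf 1_{\psi_k^0(K^\ast)}+|du_k|^2_{h_k}\big)\,dvol_{h_k}\ .
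\]
Steps 1 and 3 of lemma~\ref{limit} and the final dimension count are unchanged,
Poincar\'e's inequality being applied on each component of $\Sigma^0$. Only
(\ref{key}) has to be checked.

The set $T_{\eta,k}$ now consists of a part lying near $S^0\setminus Z$, to which
lemma~\ref{thin} and step 2 apply as they stand, and of $P$ annuli
$\Omega^i_{\eta,k}$. The $i$-th annulus is the union of the $i$-th geodesic and of
the images under $\psi_k^0$ of the punctured discs of radius $\eta$ around the two
corresponding points of $Z$. For small $\eta$ we have
$d\mu_k=|du_k|_{h_k}^2dvol_{h_k}$ on these annuli. Hence (\ref{key}) follows from
lemma~\ref{small} and the next two claims.

\medskip

\noindent{\bf Claim 1 :} {\it For small $\eta$ and large $k$, the set
$u_k(\Omega^i_{\eta,k})$ lies in a ball of radius $\Lambda^\ast$.}

\smallskip

We use the $\ep$-regularity theorem \cite{Riv,LaRi} : there are $\ep_0,C>0$ such that
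a solution with $\|\nabla u\|_{L^2(B_\rho(x))}\le\ep_0$ satisfies
$\rho\,|\nabla u(x)|\le C\,\|\nabla u\|_{L^2(B_\rho(x))}$. Taking $\rho=|x|/3$ in the
collar, we deduce from (\ref{nobubble}) that
$\sup_{\cC^i_{\sigma,k}}|x|\,|\nabla u_k|=o_{\sigma,k}(1)$. So on $\cC^i_{\sigma,k}$
the map $u_k$ stays within distance $o_{\sigma,k}(1)$ of the curve described by its
averages over the circles $\p B_r$. The length of this curve is at most
$\Lambda^i+o_{\sigma,k}(1)$. As $\Lambda^i<\Lambda^\ast$, we can fix $\sigma$ such
that $u_k(\cC^i_{\sigma,k})$ lies in a ball of radius $\Lambda^\ast$ for all large
$k$. By (\ref{cover}), the connected set $\Omega^i_{\eta,k}$ is contained in
$\cC^i_{\sigma,k}$ for small $\eta$ and large $k$. This proves claim 1.

\medskip

\noindent{\bf Claim 2 :}
$\displaystyle\int_{\p\Omega^i_{\eta,k}}|du_k|\,|w_k|^2\,dl=o_{\eta,k}(1)$.

\smallskip

By i) and the compactness of the trace $W^{1,2}(K^0_\eta)\to L^2(\p K^0_\eta)$, the
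contribution of each of the two boundary curves tends, as $k\to\infty$, to
$\int_{\p B_\eta}|\nabla u_\infty|\,|w^0|^2dl$, written in the chart centered at the
corresponding puncture. Now $\nabla u_\infty$ is bounded, and
\[
\int_{\p B_\eta}|w^0|^2\,dl=\int_{B_\eta}\mathrm{div}\Big(|w^0|^2\frac x{|x|}\Big)dx
\le\int_{B_\eta}\Big(\frac{|w^0|^2}{|x|}+2\,|w^0|\,|\nabla w^0|\Big)dx\ .
\]
The last integrand is integrable because $w^0\in W^{1,2}\subset L^6$, so the integral
tends to zero with $\eta$. This proves claim 2 and theorem~\ref{th2}.\hfill$\Box$

\appendix
\section*{Appendices}

\section{The non-positive eigenspace of the second variation}

\begin{Lm}\label{spectrum}
Let $v$ be a solution of (\ref{pmc}) on a closed Riemann surface equipped with a
smooth conformal metric. There is a subspace $W_v\subset V_v$ of finite dimension
$\Ind(v)+\Nul(v)$ such that $Q_v\le0$ on $W_v$, and $Q_v(w)>0$ for every non-zero
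$w\in V_v$ which is $L^2$-orthogonal to $W_v$.\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{spectrum}.} Since $v$ is $C^1$, (\ref{hess}) and
(\ref{garding}) show that, for $c$ large, $Q_v+c\,\|\cdot\|^2_{L^2}$ is the square of
an equivalent Hilbert norm on the closed subspace $V_v$ of $W^{1,2}$. The inclusion
of $V_v$ in $L^2$ is compact. By the spectral theorem there are an $L^2$-orthonormal
sequence $e_n$, spanning a dense subspace of $V_v$, and real numbers
$\la_n\to+\infty$ such that $Q_v(w)=\sum_n\la_n\langle w,e_n\rangle_{L^2}^2$. The
index is the number of negative $\la_n$ and the nullity is the number of vanishing
ones. Take $W_v:=\mathrm{span}\{e_n\ ;\ \la_n\le0\}$.\hfill$\Box$

\section{Removability of a point in $W^{1,2}$}

\begin{Lm}\label{removable}
If $w\in W^{1,2}_{loc}(B_1\setminus\{0\})$ and
$\int_{B_1\setminus\{0\}}|\nabla w|^2dx<\infty$, then $w\in W^{1,2}(B_1)$.
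\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{removable}.} We may assume that $w$ is real-valued.
Let $w_n:=\max(-n,\min(w,n))$. Let $\chi_\ep$ vanish on $B_\ep$, equal $1$ outside
$B_{2\ep}$ and satisfy $|\nabla\chi_\ep|\le2/\ep$. As $\ep\to0$ the functions
$\chi_\ep w_n$ stay bounded in $W^{1,2}(B_1)$, so $w_n\in W^{1,2}(B_1)$. We have
$|\nabla w_n|\le|\nabla w|$, and the $w_n$ are bounded in
$L^2(B_{1/2}\setminus B_{1/4})$. By Poincar\'e's inequality they are bounded in
$W^{1,2}(B_1)$, and we conclude by letting $n\to\infty$.\hfill$\Box$

\end{document}
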